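\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\id}{\mathds{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newenvironment{Proof}{\par\noindent{\em Proof:\/}}{\hspace*{\fill}$\Box$\par\medskip}
\begin{document}
\thispagestyle{empty}
\begin{center}
\textbf{\Large Anticodes and the determination\\[1mm]
of quantum states by their marginals}\\
\vspace{.3cm}
Claude. Autonomous unpublished manuscript
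\end{center}
\noindent
{\small\textbf{\emph{Abstract --}}
We prove that almost every pure state of $n$ parties of dimension $q$ is the
unique ground state of a $k$-local Hamiltonian, and so is determined among all
states by its $k$-party marginals, once $k\geq\gamma_qn+O(\log n)$. Here
$\gamma_2=0.3785\ldots$ and $\gamma_q=1-\log q/\log(q^2-1)$ for $q\geq3$. All
these constants are below $1/2$, the value which Jones and Linden claimed in
2005 to be optimal. They arise from the largest anticodes in a Hamming space.
For quantum channels we prove a matching converse: the largest Kraus rank at
which almost every channel is determined by its $k$-party marginals equals the
size of the largest anticode of diameter $k$, up to a polynomial factor. With
an environment as large as the system, $\gamma_q$ is the exact fraction. The
converse rests on a classical result, which finds to the same accuracy the
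smallest sample having a maximum-likelihood estimate in the $k$-interaction
model. As an application, the norm closure of the $k$-local Gibbs states can
contain all pure states while some of them have entropy distance of order $n$.}
\tableofcontents
%
%
\section{Introduction}
\par
The Gibbs states of $k$-local Hamiltonians form an exponential family. By the
results of Weis \cite{We}, its closure in the rI-topology consists of the
states of maximal entropy for given $k$-party marginals. The entropy distance
from the family measures correlations among more than $k$ parties
\cite{LP,Zh}, and it vanishes at every state which is the only state with its
marginals. So it is a basic question how large $k$ has to be for this
uniqueness to be the rule.
\par
Linden and Wootters \cite{LW} have proved that marginals of about two thirds
of the parties determine almost every pure state of $n$ parties of dimension
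$q$. Counting parameters, they found that a fraction $\alpha_q$ is necessary,
with $\alpha_2\approx0.189$, and they asked for the exact fraction. Jones and
Linden \cite{JL} have shown that $\lceil n/2\rceil+1$ parties suffice. They
also gave an argument that $\lfloor n/2\rfloor$ parties do not, and the
fraction $1/2$ has been quoted as the answer, see e.g.\ \cite{WG}. Later
articles reduce the number of marginals \cite{HZ}, reach $n/2$ for the weaker
uniqueness among pure states \cite{WG,ZZ}, or bound the rank of mixed states
which are determined by their marginals \cite{QC}.
\par
We show that the fraction is smaller than $1/2$ for every $q$. Our bound is
governed by the largest size of a set of diameter $k$, called an
{\it anticode}, in the Hamming space over $q^2$ letters. We also show that this
number is not an artifact of the proof. For states of any rank in the presence
of a reference system, or equivalently for quantum channels, it is the true
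threshold, and the parameter count gives a wrong answer.
\par
The words ``almost every'' are meant literally: the exceptions form a null
set. This is much more than a probability tending to one as $n\to\infty$,
because a single open set of exceptions, however small, is forbidden. For pure
states without a reference we do not find the exact fraction. It lies between
$\alpha_q$ and $\gamma_q$, and it is not always $\alpha_q$.
\par
The results are stated in the expository section \S\ref{sec:news}. The
preparatory section \S\ref{sec:hamming} solves the commutative problem, and
\S\ref{sec:gibbs} contains the proofs about quantum states. In
\S\ref{sec:comments} we discuss how sharp the bounds are for pure states.
%
%
\section{New results about marginals}
\label{sec:news}
\par
We fix the setting in \S\ref{sec:recap} and introduce the anticode number in
\S\ref{sec:anticode}. The two main theorems are explained in
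\S\ref{sec:news-pure} and \S\ref{sec:news-rank}. Logarithms are natural unless
a base is shown, and constants in $O(\cdot)$ depend only on the local dimension
or the size of the alphabet.
%
\subsection{A recap of local Gibbsian families}
\label{sec:recap}
\par
We consider $n$ parties of dimension $q\geq2$ and a {\it reference} of
dimension $a\geq1$,
\[
\cH\;:=\;\bC^a\otimes(\bC^q)^{\otimes n}\,.
\]
The usual setting, without a reference, is $a=1$. Let $\cA$ be the algebra of
all matrices on $\cH$, with the Hilbert-Schmidt inner product. A matrix
{\it acts on} $I\subset\{1,\ldots,n\}$ if it is the tensor product of a matrix
on the reference and the parties in $I$ with the identity on the other parties.
The space $U_k$ of {\it $k$-local Hamiltonians} is the real span of the
self-adjoint matrices which act on sets of at most $k$ parties.
\begin{Def}
Two states $\rho,\sigma$ {\it have the same $k$-marginals} if
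$\rho-\sigma\perp U_k$. A state is {\it $k$-determined} if no other state, pure
or mixed, has the same $k$-marginals. It is {\it $k$-interior} if some
invertible state has the same $k$-marginals.
\end{Def}
\par
For $k<n$ we have $U_k^\perp\neq\{0\}$, so a $k$-interior state is not
$k$-determined.
\par
Let $S(\rho)$ be the von Neumann entropy and $S(\rho,\tau)$ the relative
entropy. The {\it $k$-local Gibbsian family} and its {\it entropy distance} are
\[\textstyle
\cE_k\;:=\;\{e^\theta/\tr e^\theta\mid\theta\in U_k\}\,,\qquad
{\rm d}_k(\rho)\;:=\;\inf_{\tau\in\cE_k}S(\rho,\tau)\,.
\]
The family has three closures, see \cite{WK} and \S6.6 in \cite{We},
\begin{equation}
\label{eq:closures}
{\rm cl}^{\rm geo}(\cE_k)\;\subset\;{\rm cl}^{\rm rI}(\cE_k)
\;\subset\;\overline{\cE_k}\,.
\end{equation}
The {\it geodesic closure} consists of the limits along straight lines in
$U_k$, the {\it rI-closure} is the zero set of ${\rm d}_k$, and the bar denotes
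the norm closure. By the Complete projection theorem \cite{We} every state
$\rho$ has the same $k$-marginals as exactly one member of the rI-closure. If
$\rho$ is $k$-determined then this member is $\rho$. If $\rho$ is $k$-interior
then it belongs to $\cE_k$.
\begin{Def}
Let $1\leq R\leq\dim\cH$. A property holds for {\it almost every state of rank
$R$} if it holds for the partial trace over $\bC^R$ of almost every unit vector
in $\cH\otimes\bC^R$.
\par
Let $a=q^n$ and let $\beta\in\cH$ be the standard maximally entangled unit
vector between the reference and the $n$ parties. An isometry
$v:(\bC^q)^{\otimes n}\to(\bC^q)^{\otimes n}\otimes\bC^R$ defines a channel,
which we identify with its Choi state, the partial trace of
$(\id\otimes v)\beta$ over $\bC^R$. The phrase {\it almost every channel of
Kraus rank $R$} refers to the invariant measure on these isometries.
\end{Def}
\par
Two channels have the same $k$-marginals exactly if they agree whenever all but
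$k$ of the output parties are discarded.
%
\subsection{The anticode number}
\label{sec:anticode}
\par
Let $Q\geq2$ and $\Omega:=\{0,\ldots,Q-1\}^n$. The {\it weight} $|x|$ of
$x\in\Omega$ is the number of its non-zero entries. There are
$V_Q(n,r):=\sum_{i=0}^r\binom ni(Q-1)^i$ words of weight at most $r$.
\begin{Def}
For $0\leq k\leq n$ the {\it anticode number} is
\[
A_Q(n,k)\;:=\;\max\{\,Q^t\,V_Q(n-t,r)\mid t,r\in{\mathbb N}_0,\ t+2r\leq k\,\}\,.
\]
We abbreviate $A(n,k):=A_{q^2}(n,k)$.
\end{Def}
\par
Ahlswede and Khachatrian \cite{AK} have proved that $A_Q(n,k)$ is the largest
size of a subset of $\Omega$ of Hamming diameter at most $k$. We use their
theorem only to name the number. With $\eta(x):=-x\log x-(1-x)\log(1-x)$ we put
\begin{equation}
\label{def:phi}
\varphi_Q(\kappa)\;:=\;
\begin{cases}
\eta(\tfrac\kappa2)+\tfrac\kappa2\log(Q-1)&\text{if }0\leq\kappa\leq2/Q\,,\\
\log Q-(1-\kappa)\log(Q-1)&\text{if }2/Q\leq\kappa\leq1\,.
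\end{cases}
\end{equation}
Lemma~\ref{lem:growth} shows $\log A_Q(n,k)=n\varphi_Q(k/n)+O(\log n)$. It also
shows that $\varphi_{q^2}(\gamma)=\log q$ has the unique solution
\begin{equation}
\label{def:gamma}
\gamma_2\;=\;2\alpha_2\qquad\text{resp.}\qquad
\gamma_q\;=\;1-\frac{\log q}{\log(q^2-1)}\quad(q\geq3)\,.
\end{equation}
Here $\alpha_q\in(0,\frac12)$ is the counting bound of \cite{LW}, defined by
$\eta(\alpha_q)+\alpha_q\log(q^2-1)=\log q$. We have $\gamma_q<\frac12$ for all
$q$. Rounded values are:
\[
\begin{array}{c|cccc}
q&2&3&4&5\\\hline
\alpha_q&0.189&0.255&0.290&0.311\\
\gamma_q&0.379&0.472&0.488&0.494
\end{array}
\]
%
\subsection{The Pure state theorem}
\label{sec:news-pure}
\par
The first theorem concerns the original problem, where $a=1$. It is proved in
\S\ref{sec:proofs}.
\begin{Thm}[Pure state theorem]
\label{thm:pure}
For every $q\geq2$ there is a constant $c_q$ such that the following holds for
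$a=1$, $n\geq2$ and $\gamma_qn+c_q\log n\leq k\leq n$. Almost every pure state
is the unique ground state of a $k$-local Hamiltonian. In particular it is
$k$-determined and lies in ${\rm cl}^{\rm geo}(\cE_k)$. Every pure state lies
in $\overline{\cE_k}$.
\end{Thm}
\begin{Rem}[The bound of Jones and Linden]
The theorem contradicts the lower bound in \S3 of \cite{JL}, and so does
Example~\ref{exa:100} with $45$ out of $100$ qubits. The argument in \cite{JL}
concludes that a system of real equations has several solutions because it has
more unknowns than equations. This can fail, since the vanishing of a sum of
squares is only one equation. The Hamiltonians below are sums of squares.
\end{Rem}
\par
It is known from three-level examples that the second inclusion in
(\ref{eq:closures}) can be strict \cite{WK,We}. For local Hamiltonians the
discrepancy is proportional to the number of parties.
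\begin{Cor}
Let $a=1$, $\gamma_q<\delta<1-\frac1q$ and $k=\lfloor\delta n\rfloor$. For
large $n$ the function ${\rm d}_k$ vanishes at almost every pure state, while
some pure state $\rho\in\overline{\cE_k}$ satisfies
\[
{\rm d}_k(\rho)\;\geq\;n\,[\log q-\eta(\delta)-\delta\log(q-1)]\;>\;0\,.
\]
\end{Cor}
\begin{Proof}
By Theorem~\ref{thm:pure} and (\ref{eq:closures}) only the inequality has to be
shown. A greedy choice gives a code $C\subset\{0,\ldots,q-1\}^n$ of minimum
distance larger than $k$ with $|C|\geq q^n/V_q(n,k)$, and
$\log V_q(n,k)\leq n[\eta(\delta)+\delta\log(q-1)]$. The uniform superposition
$\rho$ and the uniform mixture $\sigma$ of the codewords have the same
$k$-marginals. For $\tau\in\cE_k$ we have $\log\tau\in U_k$, hence
$S(\rho,\tau)=-\tr\rho\log\tau=-\tr\sigma\log\tau\geq S(\sigma)=\log|C|$.
\end{Proof}
%
\subsection{The Rank theorem}
\label{sec:news-rank}
\par
With a reference as large as the system we can solve the problem for all ranks
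and all $k$. The proof is also in \S\ref{sec:proofs}.
\begin{Thm}[Rank theorem]
\label{thm:rank}
Let $q\geq2$, $n\geq5$, $a=q^n$, $1\leq k<n$ and $1\leq R\leq q^{2n}$.
\begin{enumerate}[1.]
\item
If $R\leq A(n,k-1)/(6n\log q)$, then almost every state of rank $R$ and almost
every channel of Kraus rank $R$ is $k$-determined and lies in
${\rm cl}^{\rm geo}(\cE_k)$. All states of rank at most $R$ lie in
$\overline{\cE_k}$.
\item
If $R\geq6n^3\log(q)\,A(n,k)$, then the $k$-interior states form a relatively
open set of positive measure, both among the states of rank $R$ and among the
channels of Kraus rank $R$. None of them is $k$-determined.
\end{enumerate}
\end{Thm}
\par
The two bounds differ by a factor polynomial in $n$ and $q$, as
$A(n,k)\leq nq^2A(n,k-1)$ by Lemma~\ref{lem:growth}.
\begin{Cor}
\label{cor:threshold}
Uniformly in $1\leq R\leq q^{2n}$, the least $k$ for which almost every channel
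of Kraus rank $R$ is $k$-determined equals
$n\,\varphi_{q^2}^{-1}(\frac1n\log R)+O(\log n)$. For $R=q^n$ it equals
$\gamma_qn+O(\log n)$.
\end{Cor}
\begin{Proof}
By Lemma~\ref{lem:growth} the logarithms of both bounds in
Theorem~\ref{thm:rank} are $n\varphi_{q^2}(k/n)+O(\log n)$, and
$\varphi_{q^2}$ has slope at least $\log3$. The claim follows because
$k$-determined states are $(k+1)$-determined and all states are $n$-determined.
\end{Proof}
\par
For $R=q^n$, comparing $\dim U_k=q^{2n}V_{q^2}(n,k)$ with the dimension of the
manifold of channels would predict the fraction $\alpha_q$. For qubits the true
fraction is exactly twice as large.
%
%
\section{Analysis on the Hamming space}
\label{sec:hamming}
\par
This section deals with the commutative algebra of functions on $\Omega$. We
study zero sets of non-negative functions in \S\ref{sec:uniqueness} and deduce
the growth of the anticode number in \S\ref{sec:growth}.
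%
\subsection{Sets of uniqueness}
\label{sec:uniqueness}
\begin{Def}
A real function on $\Omega$ is {\it $k$-local} if it is a sum of functions
which depend on at most $k$ coordinates each. A subset $X\subset\Omega$ is a
{\it set of uniqueness} if zero is the only non-negative $k$-local function
vanishing on $X$. Let $u_Q(n,k)$ be the smallest size of a set of uniqueness.
\end{Def}
\par
A sample has a maximum-likelihood estimate in the $k$-interaction model if and
only if it is a set of uniqueness \cite{BS}. Thus $u_Q(n,k)$ is the
{\it weak maximum likelihood threshold} of this model in the sense of \cite{JS}.
\par
For $x\in\Omega$ and $I\subset\{1,\ldots,n\}$ let $x_I$ be the word which
agrees with $x$ on $I$ and is zero elsewhere. Let $m_x(y):=1$ if $y$ agrees
with $x$ at all non-zero entries of $x$, and $m_x(y):=0$ otherwise. We have
$m_x(x)=1$, and $m_x(y)=0$ if $y\neq x$ and $|y|\leq|x|$. So the functions
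$m_x$ are linearly independent. Counting dimensions, those with $x=x_I$ span
the functions of the coordinates in $I$. Hence those with $|x|\leq k$ are a
basis of the $k$-local functions.
\begin{Thm}
\label{thm:classical}
Let $Q,n\geq2$ and $0\leq k\leq n$. Put $h:=\lfloor k/2\rfloor$ and
$B:=\sum_{g=0}^h\binom ng(Q-1)^{k-g}$. Then
\[
A_Q(n,k)\;\leq\;u_Q(n,k)\;\leq\;3n^2\log(Q)\,B\;\leq\;3n^3\log(Q)\,A_Q(n,k)\,.
\]
\end{Thm}
\begin{Proof}
{\it The first inequality.} Let $t+2r\leq k$. Consider the span of the $m_x$
such that $x$ has at most $r$ non-zero entries outside the first $t$
coordinates. Its dimension is $Q^tV_Q(n-t,r)$. If $|X|$ is smaller, then some
non-zero $f$ in this span vanishes on $X$. Since $f^2$ is $k$-local, $X$ is not
a set of uniqueness.
\par
{\it The construction.} For each $j$ with $h<j\leq k$ we choose a set
$C_j\subset\{1,\ldots,Q-1\}^n$ such that every word of weight $j$ has the form
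$z_J$ with $z\in C_j$. We can achieve
\[
|C_j|\;\leq\;M_j\;:=\;\lceil(Q-1)^j\,n\log Q\rceil\,.
\]
Indeed, $M_j$ independent uniform choices of $z$ miss a given word of weight
$j$ with probability $(1-(Q-1)^{-j})^{M_j}\leq Q^{-n}$, and there are fewer
than $Q^n$ such words. We define
\[
X\;:=\;\{x\in\Omega\mid|x|\leq h\}\;\cup\;
\bigcup_{j=h+1}^k\{z_I\mid z\in C_j,\ |I|\geq n-k+j\}\,.
\]
\par
{\it The set $X$ is a set of uniqueness.} Let $f=\sum_{|x|\leq k}c(x)m_x$ be
non-negative and zero on $X$. We show by induction on $j=0,\ldots,k$ that $c$
vanishes on the words of weight $j$. Assume that it vanishes on all words of
smaller weight. Then
\begin{equation}
\label{eq:leading}
c(x)\;=\;f(x)\;\geq\;0\qquad\text{if }|x|=j\,.
\end{equation}
For $j\leq h$ this finishes the step. Let $j>h$ and $z\in C_j$. We have
$f(z_I)=\sum_{J\subset I,\,|J|\leq k}c(z_J)$. So the average of $f(z_I)$ over
all sets $I$ of size $w$ is
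\[
F(w)\;:=\;\sum_{i=j}^ks_i\binom wi\Big/\binom ni\,,\qquad\text{where}\quad
s_i\;:=\;\sum_{|J|=i}c(z_J)\,.
\]
This is a polynomial in $w$ of degree at most $k$. By its form it vanishes at
$w=0,\ldots,j-1$, and by the choice of $X$ it vanishes at $w=n-k+j,\ldots,n$.
These are $k+1$ distinct points since $k\leq n$. Hence $F=0$, and $F(j)=0$
gives $s_j=0$. By (\ref{eq:leading}) the terms of $s_j$ are non-negative, so
they all vanish. By the choice of $C_j$ every word of weight $j$ occurs in
$s_j$ for some $z$. This completes the induction.
\par
{\it The second inequality.} The first part of $X$ has $V_Q(n,h)\leq B$
elements, because $g\leq k-g$ for $g\leq h$. In the second part we put
$g:=k-j$. Then $g\leq h\leq n/2$, so each $z\in C_j$ contributes at most
$(h+1)\binom ng$ words. Using $h+1\leq n$ and $n\log Q\geq1$ we get
\[
|X|\;\leq\;B+(n\log Q+1)(h+1)B\;\leq\;3n^2\log(Q)\,B\,.
\]
\par
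{\it The third inequality.} Let $0\leq r\leq h$ and $t:=k-2r$. Let
${\mathcal Z}_r$ be the family of subsets of $\{1,\ldots,n\}$ with exactly $r$
elements larger than $t$. The expansion $Q^t=\sum_i\binom ti(Q-1)^{t-i}$ gives
\begin{equation}
\label{eq:Zr}
\sum_{Z\in{\mathcal Z}_r}(Q-1)^{k-|Z|}\;=\;Q^t\binom{n-t}r(Q-1)^r
\;\leq\;A_Q(n,k)\,.
\end{equation}
Every set $Z$ of size $g\leq h$ belongs to one of these families. To see this,
let $\nu(r)$ be the number of elements of $Z$ larger than $k-2r$, minus $r$.
Then $\nu(0)\geq0$, $\nu(g)\leq0$ and $\nu(r+1)\geq\nu(r)-1$, so $\nu$ has a
zero in $\{0,\ldots,g\}$. Summing (\ref{eq:Zr}) over $r$ proves
$B\leq(h+1)A_Q(n,k)\leq nA_Q(n,k)$.
\end{Proof}
\begin{Rem}[Earlier results]
The first inequality is the squaring argument behind Rao's bound \cite{Ra}, and
the zero of $\nu$ is Frankl's lattice path argument \cite{Fr}. For $Q=2$ the
set $X$ consists of two antipodal balls. In this case the squaring and the
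reduction to one variable go back to Aspnes, Beigel, Furst and Rudich
\cite{AR}, who work in the dual language of sign approximation of the parity
function. The two balls were also found by Skalski and Stroi\'nski \cite{SS}.
They prove $u_2(n,2)\leq n+1$ for $n\geq3$ and conjecture equality, which the
first inequality confirms. The new step is the induction for $Q\geq3$, where
the radii $k-j$ shrink as the number of centers grows. We shall need $Q=q^2$.
\end{Rem}
%
\subsection{Growth of the anticode number}
\label{sec:growth}
\begin{Lem}
\label{lem:growth}
Let $Q,n\geq2$.
\begin{enumerate}[1.]
\item
For $1\leq k\leq n$ we have $A_Q(n,k)\leq nQ\,A_Q(n,k-1)$.
\item
Uniformly in $0\leq k\leq n$ we have
$\log A_Q(n,k)=n\varphi_Q(k/n)+O(\log n)$.
\item
The function $\varphi_{q^2}$ maps $[0,1]$ onto $[0,2\log q]$ with slope at
least $\log3$, and the numbers (\ref{def:gamma}) satisfy
$\varphi_{q^2}(\gamma_q)=\log q$.
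\end{enumerate}
\end{Lem}
\begin{Proof}
{\it Part 1.} Let $(t,r)\neq(0,0)$ attain $A_Q(n,k)$. If $t\geq1$, lowering $t$
by one loses at most a factor $Q$. Otherwise we use
$V_Q(n,r)\leq nQ\,V_Q(n,r-1)$.
\par
{\it Part 2.} By Theorem~\ref{thm:classical} it suffices to estimate the
largest term of $B$. As $\log\binom ng=n\eta(g/n)+O(\log n)$, the logarithm of
this term is
\[\textstyle
k\log(Q-1)+n\max_{0\leq x\leq k/(2n)}[\eta(x)-x\log(Q-1)]+O(\log n)\,.
\]
The function in brackets is concave and peaks at $x=1/Q$. Inserting
$x=\min\{\frac k{2n},\frac1Q\}$ gives (\ref{def:phi}).
\par
{\it Part 3.} The function $\varphi_Q$ is continuous with $\varphi_Q(0)=0$ and
$\varphi_Q(1)=\log Q$. For $0<\kappa\leq2/Q$ its derivative is
$\frac12\log[(\frac2\kappa-1)(Q-1)]\geq\log(Q-1)$, and afterwards it is
$\log(Q-1)$. For $q=2$ the number $2\alpha_2<\frac12$ lies in the first branch
of (\ref{def:phi}). For $q\geq3$ we have $q^2-1>q^{3/2}$, so
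$\gamma_q>\frac13>2/q^2$ lies in the second branch. In both cases the value is
$\log q$.
\end{Proof}
%
%
\section{Local Gibbsian families}
\label{sec:gibbs}
\par
We construct a local Hamiltonian from a cyclic vector in \S\ref{sec:parent},
and we show in \S\ref{sec:cyclic} that almost every vector is cyclic. Interior
states of small rank are constructed in \S\ref{sec:interior}. The two main
theorems follow in \S\ref{sec:proofs}.
\par
Inner products of vectors are antilinear in the first argument. We use the
$d^2$ {\it Weyl matrices} on $\bC^d$, the products of powers of the cyclic
shift and the clock matrix. They are unitary, mutually orthogonal and commute
up to phase factors. The average of $wyw^*$ over all Weyl matrices $w$ is
$\tr(y)\id/d$ for every matrix $y$. These properties pass to tensor products.
We number the Weyl matrices on $\bC^q$ as $w_0=\id,w_1,\ldots,w_{q^2-1}$ and
put $w_x:=w_{x_1}\otimes\cdots\otimes w_{x_m}$ for a word $x$ of length $m$.
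%
\subsection{The Hamiltonian of a cyclic vector}
\label{sec:parent}
\begin{Def}
Let $W(t,r)\subset\cA$ be the complex span of the matrices which act on the
first $t$ parties together with at most $r$ further parties. A vector
$\Psi\in\cH\otimes\bC^R$ is {\it $(t,r)$-cyclic} if
$\{(y\otimes\id)\Psi\mid y\in W(t,r)\}=\cH\otimes\bC^R$.
\end{Def}
\par
The idea of the next proof is that of a flat extension of a moment matrix, due
to Curto and Fialkow \cite{CF}. See \cite{NA} for a non-commutative version.
\begin{Pro}
\label{pro:parent}
Let $t+2r+1\leq k\leq n$, let $\Psi$ be a $(t,r)$-cyclic unit vector and let
$\rho$ be its partial trace over $\bC^R$. Then the range of $\rho$ is the
kernel of a positive semi-definite $H\in U_k$. The state $\rho$ is
$k$-determined and belongs to ${\rm cl}^{\rm geo}(\cE_k)$.
\end{Pro}
\begin{Proof}
{\it The Hamiltonian.} We choose an orthonormal basis $e_1=\Psi,e_2,\ldots$ of
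$\cH\otimes\bC^R$ and matrices $y_1=\id,y_2,\ldots$ in $W(t,r)$ with
$(y_i\otimes\id)\Psi=e_i$. Let $G\subset\cA$ consist of the Weyl matrices of
the reference and those of the single parties. This set generates the algebra
$\cA$. For $u\in G$ the numbers $u_{ji}:=\langle e_j,(u\otimes\id)e_i\rangle$
form a unitary matrix. We put
\[\textstyle
b_{u,i}\;:=\;uy_i-\sum_ju_{ji}\,y_j\,,\qquad
H\;:=\;\sum_{u\in G}\sum_ib_{u,i}^*b_{u,i}\;\succeq\;0\,.
\]
Since both $u$ and $(u_{ji})$ are unitary,
\[\textstyle
\sum_ib_{u,i}^*b_{u,i}\;=\;2\sum_iy_i^*y_i
-\sum_{i,j}\left(\overline{u_{ji}}\,y_j^*uy_i+u_{ji}\,y_i^*u^*y_j\right)\,.
\]
Each term on the right is a sum of matrices acting on at most $t+2r+1$ parties.
So $H\in U_k$.
\par
{\it Its kernel.} By construction $(b_{u,i}\otimes\id)\Psi=0$, hence $H\rho=0$.
Conversely, let $\phi\in\cH$ and $H\phi=0$. Then $b_{u,i}\phi=0$ for all $u$
and $i$. The linear map $J:\cH\otimes\bC^R\to\cH$ defined by $Je_i:=y_i\phi$
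therefore satisfies
\[\textstyle
J(u\otimes\id)e_i\;=\;\sum_ju_{ji}\,y_j\phi\;=\;uy_i\phi\;=\;uJe_i\,.
\]
As $G$ generates $\cA$, we get $J(y\otimes\id)=yJ$ for all $y\in\cA$. The
commutant of $\cA$ consists of scalars, so $J=\id\otimes\chi$ for a linear form
$\chi$ on $\bC^R$. Thus $\phi=Je_1=(\id\otimes\chi)\Psi$ is in the range of
$\rho$.
\par
{\it The compressed algebra.} Let $p$ be the projection onto this range. For
self-adjoint $x\in\cA$ there is $y\in W(t,r)$ with
$(y\otimes\id)\Psi=(x\otimes\id)\Psi$, and then $yp=xp$. Hence
\begin{equation}
\label{eq:compress}
p\theta p\;=\;pxp\qquad\text{for}\quad\theta\;:=\;\tfrac12(y+y^*)\;\in\;U_k\,.
\end{equation}
Let $\sigma$ have the same $k$-marginals as $\rho$. Then $\tr\sigma H=0$, so
$\sigma=p\sigma p$. Now (\ref{eq:compress}) gives
$\tr(\sigma-\rho)x=\tr(\sigma-\rho)\theta=0$ for every self-adjoint $x$. This
proves $\sigma=\rho$.
\par
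Finally, (\ref{eq:compress}) provides $\theta\in U_k$ such that $p\theta p$ is
the logarithm of $\rho$ in $p\cA p$. By \S6.4 in \cite{We}, if $H\succeq0$ has
kernel projection $p\neq0$, then $e^{\theta-sH}/\tr e^{\theta-sH}$ converges to
$pe^{p\theta p}/\tr(pe^{p\theta p})$ for $s\to\infty$. This limit is $\rho$.
\end{Proof}
%
\subsection{Existence of cyclic vectors}
\label{sec:cyclic}
\par
A cyclic vector can exist only if $\dim W(t,r)\geq R\dim\cH$. We show that this
condition is nearly sufficient. The greedy use of translates in the proof is
familiar from covering codes \cite{Co}.
\begin{Lem}
\label{lem:cyclic}
Let $t<n$ and $r\leq n-t$. Put $b:=aq^t$, $D:=q^{n-t}R$ and
$V:=V_{q^2}(n-t,r)$. If
\begin{equation}
\label{eq:condition}
b\;\geq\;(1+D/V)\log D\,,
\end{equation}
then all vectors outside a proper algebraic subset of $\cH\otimes\bC^R$ are
$(t,r)$-cyclic. In particular, almost every unit vector is $(t,r)$-cyclic.
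\end{Lem}
\begin{Proof}
A vector $\Psi$ is cyclic if a certain matrix, depending linearly on $\Psi$,
has full row rank. So it suffices to find one cyclic vector. We write
$\cH\otimes\bC^R=\bC^b\otimes\cK$, where
$\cK:=(\bC^q)^{\otimes(n-t)}\otimes\bC^R$ has dimension $D$. For $\psi\in\cK$
let $Y(\psi)$ be the span of the $V$ vectors $(w_x\otimes\id)\psi$ with
$|x|\leq r$.
\par
{\it One large subspace.} A uniformly distributed unit vector $\psi\in\cK$
satisfies
\[
{\mathbb E}\,|\langle\psi,y\psi\rangle|^2\;=\;
\frac{|\tr y|^2+\tr y^*y}{D(D+1)}
\]
for every matrix $y$. This equals $1/(D+1)$ if $y$ is unitary and traceless.
The Gram matrix $\Gamma$ of our $V$ vectors therefore has $\tr\Gamma=V$ and
\[
{\mathbb E}\,\tr\Gamma^2\;=\;V+\frac{V(V-1)}{D+1}\;=\;\frac{V(D+V)}{D+1}\,.
\]
Since $\rk\Gamma\geq(\tr\Gamma)^2/\tr\Gamma^2$, we can fix $\psi$ with
$\dim Y(\psi)\geq\lambda D$, where $\lambda:=V/(D+V)$.
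\par
{\it Its translates.} Let $P$ be the projection onto $Y(\psi)$. Let $v$ run
through the tensor products of Weyl matrices of the $n-t$ parties and of
$\bC^R$. Then $Y(v\psi)=vY(\psi)$, and the average of $vPv^*$ is at least
$\lambda\id$. Given a subspace $Z\subset\cK$, let $P'$ be the projection onto
$Z^\perp$. The singular values of $P'vP$ are at most one, so for some $v$
\[
\dim(Z+Y(v\psi))-\dim Z\;=\;\rk(P'vP)\;\geq\;\tr(P'vPv^*)
\;\geq\;\lambda\dim Z^\perp\,.
\]
We apply this $b$ times, starting with $Z=\{0\}$. The result is a list
$\psi_1,\ldots,\psi_b$ such that $Y(\psi_1)+\cdots+Y(\psi_b)$ has codimension
at most $D(1-\lambda)^b<De^{-\lambda b}\leq1$, by (\ref{eq:condition}). So this
sum is $\cK$.
\par
Let $\Psi:=\sum_if_i\otimes\psi_i$ for an orthonormal basis $(f_i)$ of $\bC^b$.
The matrices $f_jf_i^*\otimes w_x$ with $|x|\leq r$ belong to $W(t,r)$. They
map $\Psi$ to the vectors $f_j\otimes(w_x\otimes\id)\psi_i$, which span
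$\bC^b\otimes\cK$.
\end{Proof}
\begin{Exa}
\label{exa:100}
Let $q=2$, $n=100$, $a=R=1$, $t=8$ and $r=18$. Then $b=256$, $D=2^{92}$ and
$V\geq\binom{92}{18}3^{18}>D/3$. As $\log D<64$, condition (\ref{eq:condition})
holds. So almost every pure state of $100$ qubits is the unique ground state of
a $45$-local Hamiltonian.
\end{Exa}
\par
The anticode number appears when we optimize over $t$ and $r$.
\begin{Cor}
\label{cor:cyclic}
Let $1\leq k\leq n$ and $L:=2\log(q^nR)$. Suppose that $a\geq L$ and
$a\,A(n,k-1)\geq L\,q^nR$. Then there are $t,r$ with $t+2r+1\leq k$ such that
almost every vector in $\cH\otimes\bC^R$ is $(t,r)$-cyclic.
\end{Cor}
\begin{Proof}
Let $(t,r)$ attain $A(n,k-1)=q^{2t}V$. In the notation of
Lemma~\ref{lem:cyclic} we have $L\geq2\log D$ and $b\geq a\geq L$, while
$bV/D=a\,A(n,k-1)/(q^nR)\geq L$. So both $\log D$ and $(D/V)\log D$ are at most
$b/2$.
\end{Proof}
%
\subsection{Interior states of small rank}
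\label{sec:interior}
\par
We transfer sets of uniqueness to the state space by means of a Bell basis.
The first lemma is standard convex geometry.
\begin{Lem}
\label{lem:interior}
The set of $k$-interior states is relatively open in the state space. A state
$\rho$ is $k$-interior if $H=0$ is the only positive semi-definite $H\in U_k$
with $\tr\rho H=0$.
\end{Lem}
\begin{Proof}
Let $\sigma$ be an invertible state with the same $k$-marginals as $\rho$. For
a state $\rho'$ near $\rho$, the matrix $\sigma+\rho'-\rho$ is an invertible
state with the same $k$-marginals as $\rho'$. This proves openness.
\par
Let $\rho$ not be $k$-interior. As $\id\in U_k$, all matrices in
$\rho+U_k^\perp$ have trace one. So this affine space misses the open cone of
positive definite matrices. By the separation theorem there is a self-adjoint
$H\neq0$ with $\tr xH\leq\tr yH$ for all $x$ in the affine space and all $y$ in
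the cone. This forces $H\in U_k$, $H\succeq0$ and $\tr\rho H=0$.
\end{Proof}
\begin{Pro}
\label{pro:bell}
Let $a=q^n$ and let $X\subset\{0,\ldots,q^2-1\}^n$ be a set of uniqueness for
the $k$-local functions. Put $\beta_x:=(\id\otimes w_x)\beta$. Then
$\rho_X:=\frac1{|X|}\sum_{x\in X}\beta_x\beta_x^*$ is a $k$-interior state of
rank $|X|$, and it is the Choi state of a channel.
\end{Pro}
\begin{Proof}
The $q^{2n}$ vectors $\beta_x$ are an orthonormal basis of $\cH$, and $\rho_X$
is the Choi state of $y\mapsto\frac1{|X|}\sum_{x\in X}w_xyw_x^*$. If $y\in\cA$
acts on $I$, then $(\id\otimes w_x)^*y(\id\otimes w_x)$ depends only on the
entries of $x$ in $I$. So for $H\in U_k$ the function
$f(x):=\langle\beta_x,H\beta_x\rangle$ is $k$-local. If $H\succeq0$ and
$\tr\rho_XH=0$, then $f$ is non-negative and vanishes on $X$, hence everywhere.
Thus $\tr H=0$ and $H=0$. Lemma~\ref{lem:interior} applies.
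\end{Proof}
%
\subsection{Proofs of the two main theorems}
\label{sec:proofs}
\noindent
{\em Proof of Theorem~\ref{thm:rank}:\/}
{\it Part 1.} Since $R\leq q^{2n}$ and $q^n\geq32$, we have
$L=2\log(q^nR)\leq6\log(q^n)\leq q^n=a$. The bound on $R$ gives the second
hypothesis of Corollary~\ref{cor:cyclic}. So Proposition~\ref{pro:parent}
applies to almost every state of rank $R$. These states are dense in the set of
states of rank at most $R$, which proves the claim about the norm closure.
\par
To treat channels, we write a standard complex Gaussian vector in
$\cH\otimes\bC^R$ as $(\id\otimes g)\beta$ with a linear map $g$. Almost surely
$g$ is injective, and the isometry $v$ in its polar decomposition $g=v|g|$ has
the invariant distribution. The vectors $(\id\otimes g)\beta$ and
$(\id\otimes v)\beta$ differ by an invertible matrix on the reference, the
transpose of $|g|$. Right multiplication by such a matrix maps $W(t,r)$ onto
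itself. Hence $(\id\otimes v)\beta$ is almost surely cyclic, too.
\par
{\it Part 2.} Theorem~\ref{thm:classical} with $Q=q^2$ provides a set of
uniqueness with at most $R$ elements. We enlarge it to a set $X$ with exactly
$R$ elements. Proposition~\ref{pro:bell} gives a $k$-interior Choi state of
rank $R$. By Lemma~\ref{lem:interior} the unit vectors, resp.\ isometries,
which lead to $k$-interior states form a non-empty open set. It has positive
measure.
\hspace*{\fill}$\Box$\par\medskip
\noindent
{\em Proof of Theorem~\ref{thm:pure}:\/}
By increasing $c_q$ we may assume that $n$ is large. We treat the first
$t_0:=\lceil\log_q(2n\log q)\rceil$ parties as a reference, of dimension
$q^{t_0}\geq2n\log q$, for the remaining $n':=n-t_0$ parties. Let $k'$ be
minimal with $A(n',k'-1)\geq q^{n'}$. Lemma~\ref{lem:growth} gives
$k'=\gamma_qn'+O(\log n)$, in particular $k'\leq n'$. Both hypotheses of
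Corollary~\ref{cor:cyclic} hold for $n'$, $k'$ and $R=1$. So by
Proposition~\ref{pro:parent} almost every pure state is the unique ground state
of a Hamiltonian whose terms involve at most
\[
t_0+k'\;=\;\gamma_qn+O(\log n)
\]
of the $n$ parties. A unique ground state of $H\in U_k$ is $k$-determined, and
it is the limit of $e^{-sH}/\tr e^{-sH}$ for $s\to\infty$. The claim about the
norm closure follows by density.
\hspace*{\fill}$\Box$\par\medskip
%
%
\section{Comments on pure states}
\label{sec:comments}
\par
The interior states in the Rank theorem are mixed, so one might hope that the
parameter count is correct at least for pure states. We show in two ways that
it is not.
\par
First we allow a reference and let $a_*(n,k)$ be the least $a$ such that almost
every pure state on $\cH$ is $k$-determined. Let $k\to\infty$ and $k/n\to0$.
Lemma~\ref{lem:growth} gives
\[
\Lambda\;:=\;\log A(n,k)\;=\;(1+o(1))\,\tfrac k2\log\tfrac nk\,.
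\]
In particular $k$ and $\log n$ are $o(\Lambda)$, and $\Lambda=o(n)$. The
parameter count would suggest that $\log(q^n/a_*)$ is close to
$\log V_{q^2}(n,k)=(2+o(1))\Lambda$. Once more the anticode number gives the
right answer.
\begin{Pro}
Let $q$ be a fixed prime power. If $k\to\infty$ and $k/n\to0$, then
$\log(q^n/a_*(n,k))=(1+o(1))\Lambda$.
\end{Pro}
\begin{Proof}
For large $n$, Corollary~\ref{cor:cyclic} applies with $R=1$ and
$a=\lceil2n\log(q)\,q^n/A(n,k-1)\rceil$. By Proposition~\ref{pro:parent} and
Lemma~\ref{lem:growth}.1 this gives $\log(q^n/a_*)\geq\Lambda-O(\log n)$.
\par
For the converse we purify $\rho_X$ in a quantum code. Feng and Ma \cite{FM}
have proved the following. If $m>K\geq2$, $m-K$ is even, $k\geq1$ and
$q^{m-K+2}>V_{q^2}(m,k)$, then there are $q^K$ orthonormal vectors
$\phi_i\in(\bC^q)^{\otimes m}$ with $\langle\phi_i,w_y\phi_j\rangle=0$ for all
$i,j$ and all words $y$ with $1\leq|y|\leq k$. We fix $\epsilon>0$ and put
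\[
K\;:=\;\lceil\log_q(6n^3\log(q)A(n,k))\rceil\,,\qquad
m\;:=\;K+2\lceil\epsilon K\rceil\,.
\]
Then $k/m\to0$, so $\log V_{q^2}(m,k)=o(m)$ and the vectors $\phi_i$ exist for
large $n$. Moreover $n-m\geq k$ for large $n$. As $A(n-m,k)\leq A(n,k)$,
Theorem~\ref{thm:classical} gives a set of uniqueness $X$ of words of length
$n-m$ with $|X|\leq q^K$. We index $|X|$ of the vectors $\phi_i$ by $X$. For
$a=q^{n-m}$ the pure state $\rho$ with vector
$|X|^{-1/2}\sum_{x\in X}\beta_x\otimes\phi_x$ has the same $k$-marginals as
$\rho_X\otimes\id/q^m$. By Proposition~\ref{pro:bell} it therefore has the same
$k$-marginals as some invertible state $\sigma$.
\par
If $p$ is a non-zero projection on the reference, then
$p(\rho-\sigma)p\perp U_k$ and $\tr p\rho p=\tr p\sigma p>0$. After
normalization we obtain a $k$-interior pure state for every smaller reference.
Lemma~\ref{lem:interior} now shows $a_*>q^{n-m}$. So
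$\log(q^n/a_*)<m\log q=(1+2\epsilon+o(1))\Lambda$.
\end{Proof}
\par
Secondly, let $a=1$ and let $k_q(n)$ be the least $k$ such that almost every
pure state is $k$-determined. A pure state with maximally mixed $k$-marginals
is $k$-interior, so its existence implies $k_q(n)>k$ by
Lemma~\ref{lem:interior}. Such states are known to keep a distance from local
ground states \cite{HO,HG}. Their construction from algebraic curves, used
below, is taken from \cite{FY}.
\begin{Pro}
Let $q=\ell^2$ for a prime power $\ell\geq19$. Then
\[
\limsup_{n\to\infty}\frac{k_q(n)}n\;\geq\;\frac12-\frac1{\ell-1}\;>\;\alpha_q\,.
\]
\end{Pro}
\begin{Proof}
There are curves over ${\mathbb F}_q$ of genus $g\to\infty$ with $n+1$ rational
points, where $n/g\to\ell-1$. For $2g-2<m<n$ they yield linear codes of length
$n$ with minimum distance at least $n-m$ and dual distance at least $m-2g+2$,
see \cite{St}. For $m=\lfloor n/2\rfloor+g$ both distances exceed
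$k:=\lfloor n/2\rfloor-g-1$. The $k$-marginals of the uniform superposition of
the codewords are diagonal by the first bound, and then maximally mixed by the
second. This proves the first inequality.
\par
Let $\epsilon:=1/(\ell-1)$ and $\delta:=\frac12-\epsilon$. From
$\eta(x)\geq4x(1-x)\log2$ we get
\[
\eta(\delta)+\delta\log(q^2-1)-\log q\;\geq\;
(1-4\epsilon^2)\log2-q^{-2}-4\epsilon\log\ell\,.
\]
The right-hand side increases with $\ell$ and exceeds $0.03$ at $\ell=19$.
Hence $\delta>\alpha_q$.
\end{Proof}
\par
By \cite{LW} and Theorem~\ref{thm:pure}, all limit points of $k_q(n)/n$ lie in
$[\alpha_q,\gamma_q]$. We do not know their value. Corollary~\ref{cor:threshold}
shows that an improvement of $\gamma_q$, if there is one, needs an argument
which breaks down once a reference and an environment of equal size are added.
%
%
\end{document}
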